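\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newcommand{\wo}[1]{\mathbf{#1}}

\begin{document}

\title{Poset equivalence of lower Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Develin classified the rook posets of Ferrers boards and asked when two lower intervals in the Bruhat order are isomorphic. We answer this question for arbitrary Coxeter groups. Apart from relabeling generators, two operations suffice: lowering entries of the Coxeter matrix, and reversing a reduced word along a set of edges of the Coxeter graph. We also classify the lower intervals in all parabolic quotients of groups whose graph is a simply laced forest. This covers every Schubert variety in a partial flag manifold of type $A$, $D$ or $E$, and it contains Develin's theorem.
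\end{abstract}

\maketitle

\section{Introduction and Definitions}

The posets to be classified are the following.

\begin{defn}
Let $(W,S)$ be a Coxeter system. The \textbf{lower interval} of $w\in W$ is the set $[e,w]=\{x: x\le w\}$ under the Bruhat order. For $J\subseteq S$, let $W^J$ be the set of minimal representatives of $W/W_J$. For $w\in W^J$, put $[e,w]^J=[e,w]\cap W^J$.
\end{defn}

In a Weyl group, $[e,w]^J$ is the closure order on the cells of a Schubert variety. Rook posets are examples. Given integers $\lambda_1\le\dots\le\lambda_n=N$ with $\lambda_i\ge i$, take $W=S_N$ and $J=\{s_{n+1},\dots,s_{N-1}\}$. The \textbf{rook poset} of $\lambda$ is the interval of all $x\in W^J$ with $x(i)\le\lambda_i$ for $i\le n$. Cutting the sequence $(\lambda_i-i)$ after each $1$ and discarding its zeros divides it into \textbf{blocks}. A block ending in $1$ has a \textbf{conjugate}, obtained by reflecting its board. This reflection acts on the maximal rook placement by $v\mapsto w_0v^{-1}w_0$.

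\begin{thm}[Develin \cite{Dev}]\label{develin}
Two rook posets are isomorphic exactly when their multisets of blocks agree up to conjugation.
\end{thm}

In particular, this classifies the lower intervals of $312$-avoiding permutations. Develin asked for the classification of all lower intervals \cite[Section 4]{Dev}. As far as we know, this has remained open even for the symmetric group.

Several other cases are known. Tenner \cite{Ten} characterized the Boolean lower intervals in types $A$, $B$ and $D$. Burrull, Libedinsky and Villegas \cite[Proposition 7.11]{BLV} classified the lower intervals in type $\tilde A_2$. Coulembier \cite{Cou} and Newton \cite{New} classified the entire quotients $W^J$, and Waterhouse \cite{Wat} determined the automorphisms of the entire Bruhat order. Du Cloux \cite{dC} studied isomorphisms of lower intervals through their effect on dihedral elements, and such isomorphisms are known to preserve Kazhdan--Lusztig polynomials \cite{BCM, Del}.

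There are also results that produce isomorphisms. Richmond and Slofstra \cite{RS} classified Schubert varieties in complete flag varieties by ``Cartan equivalence,'' and showed that it implies isomorphism of the intervals. See \cite{RTX} for cominuscule Schubert varieties. Burrull \cite{Bur} used a map of Stembridge \cite{Ste} to realize $A_n$ as a lower interval of $B_n$.

In this paper we answer Develin's question for all Coxeter groups (Theorem~\ref{main}). We then treat $[e,w]^J$ for every $J$ when the Coxeter graph is a simply laced forest (Theorem~\ref{parabolic}). Lemma~\ref{bond} extends the isomorphisms of \cite{RS, Bur}. The strategy of reducing to dihedral elements comes from \cite{Wat, dC}, and that of reading the graph from chain-like elements comes from \cite{Cou, New}.

We write $m(s,t)$ for the Coxeter matrix and $\Gamma$ for the Coxeter graph, whose edges are the pairs $\{s,t\}$ with $m(s,t)\ge3$. The subgroup generated by $s,t$ is $W_{st}$. The \textbf{support} $S(x)$ is the set of generators below $x$, and $x$ is \textbf{dihedral} if $|S(x)|\le2$. A \textbf{descent} is a left descent unless stated otherwise.

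Words in $S$ are written in boldface, and the \textbf{value} of a word is its product in $W$. The subword of $\wo x$ formed by all its letters $s$ and $t$ is $\wo x|_{st}$. A \textbf{run} is a maximal string of equal consecutive letters. We use the following standard facts; see \cite[Chapters 1--3]{BB}, and \cite[Section 3]{KM} for (A).

\begin{enumerate}
\item[(A)] The values of the subwords of $\wo x$ form an interval $[e,\delta(\wo x)]$, and each element of it has a reduced word that is a subword of $\wo x$. The Demazure product $\delta(\wo x)$ is unchanged by braid moves, and it is the value of $\wo x$ when $\wo x$ is reduced.
\item[(B)] A word is reduced if and only if no proper subword has the same value. Every word can be turned into any reduced word with the same value by braid moves (including commutations) and deletions of factors $ss$.
\item[(C)] If $u<v$, $sv<v$ and $su>u$, then $su\le v$ and $u\le sv$. Passing to minimal coset representatives preserves order. The poset $W^J$ is graded by the length $\ell$, and if $x\in W^J$ and $sx<x$, then $sx\in W^J$.
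\item[(D)] Two rearrangements of a word that have the same restriction to every edge differ by commutations.
\end{enumerate}

Fact (D) is the projection lemma of Cori and Perrin \cite{CP}. To see it, commute the first letter of one word to the front of the other, and induct.

\section{The Main Theorem}

The first operation shrinks the group to fit the element.

\begin{defn}
For distinct $s,t\in S(w)$, let $m_w(s,t)$ be the largest length of an element of $[e,w]\cap W_{st}$. Let $\hat W$ be the Coxeter group on $S(w)$ with matrix $m_w$. The \textbf{tightening} $\hat w$ is the value in $\hat W$ of a reduced word for $w$. We call $w$ \textbf{tight} if $S(w)=S$ and $m_w=m$.
\end{defn}

By (A), $m_w(s,t)$ is the minimum of $m(s,t)$ and the number of runs of $\wo w|_{st}$, for any reduced word $\wo w$ of $w$. If a braid move in $s,t$ applies to $\wo w$, then $m_w(s,t)=m(s,t)$. Hence $\hat w$ does not depend on $\wo w$.

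The second operation is a partial inversion.

\begin{defn}
Distinct edges $\{r,s\}$ and $\{s,t\}$ are \textbf{linked} in a word if both $r$ and $t$ occur between its first $s$ and its last $s$. A set of edges is \textbf{closed} if it contains both or neither of any two linked edges.
\end{defn}

By (A) and (B), these edges are linked in $\wo x$ exactly when $srts$ or $strs$ lies below $\delta(\wo x)$. So we may speak of edges being linked, and of sets being closed, for an element of $W$.

\begin{defn}
Let $F$ be a set of edges and $\wo x$ a word. The digraph $H_F(\wo x)$ has the positions of $\wo x$ as vertices. Positions $i<j$ whose letters form an edge are joined by $j\to i$ if that edge is in $F$, and by $i\to j$ otherwise. An \textbf{$F$-twist} of $\wo x$ is a word obtained by listing the positions so that all arrows point forward.

A \textbf{twist} of $w\in W$ is the value of an $F$-twist of a reduced word for $w$, where $F$ is closed for $w$.
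\end{defn}

An $F$-twist exists exactly when $H_F(\wo x)$ is acyclic. It reverses $\wo x|_{st}$ for the edges in $F$ and preserves $\wo x|_{st}$ for the other edges. By (D), its value is unique. Taking $F$ to be the set of all edges gives $w^{-1}$.

\begin{thm}\label{main}
Let $w$ and $w'$ be elements of arbitrary Coxeter groups $W$ and $W'$. Then $[e,w]\cong[e,w']$ if and only if there is an isomorphism of Coxeter systems $\hat W\to\hat W'$ that carries a twist of $\hat w$ to $\hat w'$.
\end{thm}

For example, take $w=s_1s_2s_1(s_4s_3s_4s_5s_4)s_2=352641$ in $S_6$. Since $s_3$ occurs only once, the set $F=\{\{s_3,s_4\},\{s_4,s_5\}\}$ is closed. The twist reverses the part in parentheses and gives $362514$. So these two permutations have isomorphic lower intervals, although inversion and conjugation by $w_0$ take $w$ only to $631524$.

A closed set need not give a twist. Let $\Gamma$ be a $4$-cycle $a,b,c,d$ with all labels $\infty$, and let $w=abcbdadc$. The two edges at $a$ form a closed set, but the subword $bcad$ yields a directed cycle.

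The rest of this section shows that both operations preserve the interval.

\begin{lem}\label{transfer}
Let $\wo w$ and $\wo w'$ be words in two Coxeter systems, with a bijection between their positions and hence between their subwords. Suppose that two subwords of $\wo w$ have equal values if and only if the corresponding subwords of $\wo w'$ do. Then reduced subwords correspond to reduced subwords, and the bijection induces an isomorphism $[e,\delta(\wo w)]\to[e,\delta(\wo w')]$.
\end{lem}

\begin{proof}
The first claim follows from (B). By (A), $x\le y$ holds exactly when a reduced subword with value $y$ has a subword with value $x$. This gives the second.
\end{proof}

\begin{lem}\label{bond}
Let $k\ge2$, and suppose that $\wo x|_{st}$ has at most $k$ runs. Then whether two subwords of $\wo x$ have equal values does not depend on $m(s,t)$, as long as $m(s,t)\ge k$.
\end{lem}

\begin{proof}
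Cut $\wo x$ into $k$ factors that alternately omit one of $s,t$ and the other. Write the two subwords accordingly as $\wo a_1\cdots\wo a_k$ and $\wo b_1\cdots\wo b_k$. They have equal values if and only if
\[
\wo b_1^{\rm rev}\wo a_1\wo a_2\cdots\wo a_{k-1}\qquad\text{and}\qquad \wo b_2\cdots\wo b_k\wo a_k^{\rm rev}
\]
do, where ${}^{\rm rev}$ denotes reversal. The restriction of each of these words to $s,t$ has at most $k-1<m(s,t)$ runs. So neither Demazure product lies above an element of $W_{st}$ of length $m(s,t)$.

Braid moves and deletions never raise the Demazure product, so the braid move in $s,t$ never becomes available. If the values are equal, then by (B) the two words reach a common reduced word without that move. Their values are then equal for every choice of $m(s,t)$.
\end{proof}

Lowering the entries of $m$ to those of $m_w$ one at a time, we conclude from these two lemmas that $[e,w]\cong[e,\hat w]$ and that $\hat w$ is tight. We turn to twists.

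\begin{lem}\label{acyclic}
Let $F$ be closed for $w$. The following are equivalent.
\begin{enumerate}
\item $H_F(\wo w)$ is acyclic for some word $\wo w$ with $\delta(\wo w)=w$.
\item $H_F(\wo b)$ is acyclic whenever $\wo b$ has no repeated letter and $\delta(\wo b)\le w$.
\item $H_F(\wo x)$ is acyclic whenever $\delta(\wo x)\le w$.
\end{enumerate}
\end{lem}

\begin{proof}
A word $\wo b$ as in (2) is reduced, and only commutations apply to it. So up to commutations it is a subword of $\wo w$, and (1) implies (2). Clearly (3) implies (1).

For (2) implies (3), it suffices to show that a shortest cycle in $H_F(\wo x)$ repeats no letter. Suppose that it contains positions $i<j$ with the same letter $s$, and let $i^+$ and $j^+$ be their successors on the cycle. There is an arrow between $j$ and $i^+$, and $j\to i^+$ would give a shorter cycle. Hence $i\to i^+\to j$, and likewise $j\to j^+\to i$.

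It follows that $i^+$ and $j^+$ both lie between $i$ and $j$. The letter at $i^+$ is joined to $s$ by an edge outside $F$, and the letter at $j^+$ by an edge in $F$. These edges are linked in $\wo x$, and hence for $w$. This is a contradiction.
\end{proof}

A closed set satisfying these conditions is \textbf{admissible} for $w$. By (2), every closed set is admissible when $\Gamma$ is a forest.

\begin{lem}\label{contract}
Let $B_s$ and $B_t$ be disjoint sets of vertices in an acyclic digraph, with at least one arrow in each direction between them. Suppose that each vertex outside $B=B_s\cup B_t$ is joined in the same way to all of $B_s$, and in the same way to all of $B_t$. Then contracting $B$ to one vertex, and dropping the arrows inside it, leaves an acyclic digraph.
\end{lem}

\begin{proof}
A cycle in the contraction gives a path that leaves $B$ at a vertex $i$, passes through vertices outside $B$, and returns at a vertex $j$. We may move $i$ and $j$ freely within their respective sets. If they are in the same set, take $j=i$. Otherwise choose them with $j\to i$. Either way the original digraph has a cycle.
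\end{proof}

\begin{prop}\label{twist}
Let $F$ be admissible for $w$. For $x\le w$, the value $x^F$ of an $F$-twist of a reduced word for $x$ depends only on $x$. The map $x\mapsto x^F$ is an isomorphism $[e,w]\to[e,w^F]$. Moreover, $w$ and $w^F$ have the same linked pairs, $F$ is admissible for $w^F$, and $(x^F)^F=x$.
\end{prop}

\begin{proof}
By Lemma~\ref{acyclic}, every word $\wo x$ with $\delta(\wo x)\le w$ has an $F$-twist. We claim that its value depends only on the value of $\wo x$. By (B), there are three moves to check.

A commutation does not change the digraph. The two positions of a factor $ss$ are joined in the same way to every other position, so they are consecutive in some twist. Deleting them there gives a twist of the shorter word.

Finally, suppose that a braid move with $m(s,t)\ge3$ replaces a factor $\wo u$ by $\wo v$. Lemma~\ref{contract} applies to the positions of $s$ and $t$ in this factor, and the contracted digraph is the same before and after the move. List its vertices with all arrows forward. Then expand the contracted vertex to $\wo u$ or to $\wo v$, reversed if $\{s,t\}\in F$. This gives twists of the two words that again differ by a braid move. The claim follows.

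Now let $\wo w'$ be an $F$-twist of a reduced word $\wo w$ for $w$. Corresponding subwords of $\wo w$ and $\wo w'$ are $F$-twists of each other. Whether $r$ occurs between two letters $s$ is unaffected by reversing $\wo w|_{rs}$, so the two words have the same linked pairs. Thus $F$ is admissible for $\delta(\wo w')$, and the claim applies in both directions. Lemma~\ref{transfer} completes the proof.
\end{proof}

This proves the ``if'' part of Theorem~\ref{main}. Note that a twist of a tight element is tight, since reversal preserves the number of runs.

\section{The Hard Direction}

Let $\phi:[e,w]\to[e,w']$ be an isomorphism. We will read a twist from the action of $\phi$ in rank two, and then show that the higher ranks give no further elements $w'$.

We may assume that $w$ and $w'$ are tight. The atoms of the intervals are the generators, and $m(s,t)$ is the largest rank of an element lying above the atoms $s,t$ and no others. So $\phi$ identifies the two Coxeter systems. From now on $W=W'$ and $\phi$ fixes each generator. In particular, $\phi$ preserves supports. For each edge $\{s,t\}$, it either fixes or exchanges $st$ and $ts$.

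\begin{prop}\label{signs}
The set $F$ of edges $\{s,t\}$ with $\phi(st)=ts$ is admissible for $w$.
\end{prop}

\begin{proof}
Let $\{r,s\}$ and $\{s,t\}$ be linked, say with $srts\le w$. Then $\phi(srts)$ has length $4$ and support $\{r,s,t\}$, and it lies above $rs$, $sr$, $st$ and $ts$. A reduced word for it repeats only one letter, so that word is $srts$ or $strs$. Therefore $\phi(srt)$ has a reduced word in which $s$ comes first or last. It follows that $(\phi(sr),\phi(st))$ is $(sr,st)$ or $(rs,ts)$. Thus $F$ is closed.

Let $\wo b$ be a word with no repeated letter and with value $b\le w$. A reduced word for $\phi(b)$ uses the same letters once each. For adjacent letters $s,t$, we have $st\le b$ if and only if $\phi(st)\le\phi(b)$. So this reduced word is an $F$-twist of $\wo b$, and Lemma~\ref{acyclic} applies.
\end{proof}

Put $u=w^F$. The map $\psi(x)=\phi(x^F)$ is an isomorphism $[e,u]\to[e,w']$ that fixes every element of length at most $2$. It remains to prove that $u=w'$.

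Call two distinct elements of $W^J$ \textbf{twins} if they cover the same elements of $W^J$. The case $J=\emptyset$ of the next lemma is known (see \cite{Wat, dC}). We will need general $J$ in Section~\ref{quot}.

\begin{lem}\label{twins}
If $x,y\in W^J$ are twins, then $x$ has a single descent $s$, $y$ has a single descent $t\ne s$, and $W_{st}x=W_{st}y$. If $J=\emptyset$, then $x,y\in W_{st}$.
\end{lem}

\begin{proof}
Twins have the same positive length. If $s$ is a descent of $x$, then $y$ covers $sx$. Were $s$ also a descent of $y$, (C) would give $x\le y$. So $x$ and $y$ have no common descent.

Let $t$ be a descent of $y$. Projecting the relations $sx\le y$ and $ty\le x$ to minimal coset representatives gives $W_{st}x=W_{st}y$. If $x$ had a second descent $s'$, then $yx^{-1}\in W_{st}\cap W_{s't}=\{e,t\}$. This is impossible for distinct elements of equal length. The same argument applies to $y$.

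If $J=\emptyset$, then by symmetry $x$ and $y$ have no common right descent. A right descent of the minimal element of $W_{st}x$ would be one. So that minimal element is $e$.
\end{proof}

The map $\psi$ need not be the identity, because a dihedral group has many poset automorphisms. We first remove this freedom on the unlinked edges.

\begin{lem}\label{free}
Suppose that $m(s,t)\ge4$ and that $\{s,t\}$ is linked to no other edge for the tight element $u$. Then every poset automorphism $\theta$ of $W_{st}$ fixing $s$ and $t$ extends to an automorphism of $[e,u]$ that fixes all dihedral elements outside $W_{st}$.
\end{lem}

\begin{proof}
Let $\wo u$ be a reduced word for $u$. Since $\wo u|_{st}$ has at least four runs, each of $s,t$ occurs between two copies of the other. Hence no other neighbor of $s$ occurs between two letters $s$, and likewise for $t$. Apply Lemma~\ref{contract} to the positions of all letters $s$ and $t$ in $H_\emptyset(\wo u)$. It shows that $u$ has a reduced word $\wo a\,\wo d\,\wo b$, where $\wo d$ is a word in $s,t$ and $\wo a,\wo b$ are words in $L=S\setminus\{s,t\}$. By tightness, the value of $\wo d$ is the longest element of $W_{st}$. So $[e,u]$ consists of the products $adb$ with $a\le\delta(\wo a)$, $d\in W_{st}$ and $b\le\delta(\wo b)$.

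Let $g,h\in W_L$ and $d,d'\in W_{st}$. We claim that $gd=d'h$ if and only if $d=d'$, $g=h$, and no letter of $g$ is adjacent to a letter of $d$. These conditions are clearly sufficient. Conversely, both products are reduced. Comparing the largest elements of $W_{st}$ and of $W_L$ below them gives $d=d'$ and $g=h$. If a letter $r$ of $g$ were adjacent to a letter $p$ of $d$, then $rp$ would lie below $gd$ but not below $d'h$. This proves the claim.

Since $\theta$ preserves supports, the claim shows that for $a_i,b_i\in W_L$ and $d_i\in W_{st}$,
\[
a_1d_1b_1=a_2d_2b_2\iff a_1\theta(d_1)b_1=a_2\theta(d_2)b_2 .
\]
So $\Theta(adb)=a\theta(d)b$ is a well-defined bijection of $[e,u]$. Every element has a reduced factorization of this shape, and $\theta$ preserves length. Hence $\Theta$ takes reduced factorizations to reduced factorizations. By (A), $\Theta$ and its inverse preserve order. Finally, $\Theta$ fixes every element whose support does not contain both $s$ and $t$.
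\end{proof}

For each such edge, apply the lemma to the restriction $\theta$ of $\psi$ to $W_{st}$, and replace $\psi$ by $\psi\Theta^{-1}$. Now $\psi$ also fixes $W_{st}$ pointwise whenever $\{s,t\}$ is an unlinked edge with $m(s,t)\ge4$.

\begin{prop}\label{rigid}
With this normalization, $\psi$ is the identity.
\end{prop}

\begin{proof}
Suppose not, and let $j\ge3$ be the least length of an element that is moved. Any moved element of length $j$ is a twin of its image. By Lemma~\ref{twins}, $\psi$ fixes all non-dihedral elements of length $j$, and it exchanges the two elements of length $j$ in some $W_{st}$ with $m(s,t)>j$. The edge $\{s,t\}$ must be linked to another edge, which we may call $\{r,s\}$.

Call a word \emph{pierced} if it comes from an alternating word in $s,t$ of length less than $m(s,t)$ by inserting one letter $r$. The inserted letter is never flanked by equal letters. So the only move from (B) that can apply is a commutation of $r$ with $t$, when $m(r,t)=2$. Thus pierced words are reduced, and all reduced words for their values are pierced.

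Define the \emph{left part} $L$ of a pierced word to be the portion before $r$, with a final $t$ discarded if $m(r,t)=2$. Define the \emph{right part} $R$ symmetrically. These parts depend only on the value of the word, and by (A) they are order-preserving functions of it. If both are nonempty, the value is
\begin{equation}\label{parts}
LrR\quad\text{if }m(r,t)\ge3,\qquad\qquad LtrR\quad\text{if }m(r,t)=2,
\end{equation}
and these products are reduced.

In a reduced word $\wo u$ for $u$, fix a letter $r$ between the first $s$ and the last $s$. The word $\wo u|_{st}$ has at least $m(s,t)\ge4$ runs, so the first and last $s$ lie in different runs. Choose one letter from each run, including these two. Keep $j$ consecutive chosen letters, including the nearest chosen $s$ on each side of $r$. Together with $r$ they form a pierced word. Its value $z\le u$ has length $j+1$, and both its parts are nonempty. Let $d$ be the unique element of $W_{st}$ of length $j$ below $z$.

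Delete the first letter of this word to get $z_1$, and the last letter to get $z_2$. Both have length $j$ and support $\{r,s,t\}$, so $\psi$ fixes them. The element $\psi(z)$ covers $\psi(d)\in W_{st}$ and has $r$ in its support, so its reduced words are pierced. It lies above $z_2$ and $z_1$, and therefore
\[
L(\psi(z))\ge L(z_2)=L(z),\qquad R(\psi(z))\ge R(z_1)=R(z).
\]
Since $\psi(z)$ and $z$ have the same length, \eqref{parts} forces $\psi(z)=z$. But then $\psi(d)=d$, a contradiction.
\end{proof}

Hence $w'=u=w^F$, and Theorem~\ref{main} is proved. The argument also describes every isomorphism between lower intervals. It is the composite of the following maps:
\begin{enumerate}
\item the passage from $w$ to its tightening;
\item the twist along the edges where the isomorphism reverses products of two generators;
\item automorphisms from Lemma~\ref{free}, one for each unlinked edge with label at least $4$;
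\item an isomorphism of Coxeter systems, followed by the passage from $\hat w'$ to $w'$.
\end{enumerate}

\section{Parabolic Quotients}\label{quot}

In this section all Coxeter graphs are simply laced forests. An edge can now matter even if its two letters occur in only one order, so tightening must be modified.

\begin{defn}
Let $w\in W^J$. To \textbf{trim} $(\Gamma,J,w)$, delete the vertices outside $S(w)$, and delete every edge $\{s,t\}$ with $s\notin J$ and $ts\not\le w$. Then evaluate a reduced word for $w$ in the group of the new graph. The triple is \textbf{trim} if nothing is deleted.
\end{defn}

Trimming does not change the poset $[e,w]^J$. Indeed, suppose that $\{s,t\}$ is deleted, and let $\wo w$ be a reduced word for $w$. For each $j\in J$, every $s$ precedes every $t$ in the word $\wo wj$, because $j\ne s$. Lemmas~\ref{transfer} and~\ref{bond}, applied to $\wo w$ and $\wo wj$, show that deleting the edge preserves $[e,w]$, together with the set of its elements having $j$ as a right descent. So it suffices to classify trim triples.

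\begin{thm}\label{parabolic}
Let $(\Gamma,J,w)$ and $(\Gamma',J',w')$ be trim, where $\Gamma$ and $\Gamma'$ are simply laced forests. Then $[e,w]^J\cong[e,w']^{J'}$ if and only if there are a set $F$ of edges of $\Gamma$, closed for $w$ and with no endpoint in $J$, and a graph isomorphism $\Gamma\to\Gamma'$ that carries $J$ to $J'$ and $w^F$ to $w'$.
\end{thm}

For the ``if'' part, note that such a set $F$ is admissible. If a reduced word for $x\le w$ ends in $j\in J$, then no arrow leaves its last position, so some twist also ends in $j$. The same holds for $x^F$. Thus $x\in W^J$ if and only if $x^F\in W^J$, and Proposition~\ref{twist} applies.

For the converse, we must first find the generators in $J$, which are no longer atoms.

\begin{defn}
A \textbf{stem} is an element $p_k\cdots p_1p_0$, where $p_0,\dots,p_k$ is a path in $\Gamma$ with $p_0\notin J$ and $p_1,\dots,p_k\in J$. We allow $k=0$. The \textbf{head} of the stem is $p_k$.
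\end{defn}

The first assertion of the next lemma is found in \cite[Section 3.2]{New}.

\begin{lem}\label{stems}
An element $x\ne e$ of $W^J$ is a stem if and only if $[e,x]^J$ is a chain. Every generator in the support of an element $x\in W^J$ is the head of a stem below $x$.
\end{lem}

\begin{proof}
Below a stem $p_k\cdots p_0$, the only elements of $W^J$ are $e$ and the stems $p_i\cdots p_0$. Conversely, let $[e,x]^J$ be a chain with $\ell(x)\ge2$, and let $s$ be a descent of $x$. By induction, $y=sx$ is a stem $p_k\cdots p_0$. Clearly $s\ne p_k$. If $s=p_i$ with $i<k$, then $x=yp_{i+1}\notin W^J$. So $s\notin S(y)$, and $s\in J$ because the chain has only one atom. Since $s$ is not a right descent of $x$, it is adjacent to some $p_i$. The stem $sp_i\cdots p_0\le x$ is comparable with $y$, so $i=k$.

For the second assertion, start at the last occurrence of the generator in a reduced word for $x$. If the generator is in $J$, then a neighbor of it occurs further to the right. Move to the last occurrence of that neighbor, and repeat until a letter outside $J$ is reached.
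\end{proof}

\begin{lem}\label{heads}
The poset $P=[e,w]^J$ determines which of its stems have the same head.
\end{lem}

\begin{proof}
For stems $x,y\in P$, let $\rho(x,y)$ be the least length of a common upper bound in $P$. Clearly $\rho(x,y)\ge|S(x)\cup S(y)|$.

Equality holds if $x$ and $y$ have the same head. Read from the head, the two paths agree for a while and are disjoint afterwards. Embed both in a reduced word for $w$, taking each letter as far left as possible. The common letters then receive the same positions. The positions used form a word with no repeated letter, in which each letter of $J$ has a neighbor to its right. Its value is the required upper bound.

Order pairs of stems componentwise, and call a minimal pair with intersecting supports a \emph{junction}. A pair with $\rho(x,y)<\ell(x)+\ell(y)$ has intersecting supports. Every pair with intersecting supports lies above a pair with a common head, and the latter satisfies this inequality. So the junctions are the minimal pairs satisfying the inequality, and $P$ determines them.

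Two intersecting stems $x,y$ share a subpath, with $c$ vertices say. If $c\ge2$ and they traverse it in opposite directions, then there are $c$ junctions below $(x,y)$. Otherwise there is exactly one, at the start of the subpath. We claim that $x$ and $y$ have the same head if and only if there is exactly one junction $(x',y')\le(x,y)$, the differences $\ell(x)-\ell(x')$ and $\ell(y)-\ell(y')$ have a common value $k$, and
\[
\rho(x,y)\le\ell(x)+\ell(y)-k-1 .
\]
Given the first two conditions, we have $c\le k+1$, with equality exactly when the heads agree. The third condition forces $c\ge k+1$. Conversely, stems with a common head satisfy all three conditions by the equality above.
\end{proof}

Next we determine the twins.

\begin{lem}\label{foresttwins}
If $x,y\in W^J$ are twins, then both are stems or both have length $2$.
\end{lem}

\begin{proof}
We use the numbers game \cite[Section 4.3]{BB}. A generator $p$ acts on $\mathbb R^S$ by adding the $p$-th coordinate to each neighboring coordinate and then negating it. Let $\omega$ have coordinates $0$ on $J$ and $1$ elsewhere. For $v\in W^J$, let $v[p]$ be the $p$-th coordinate of $v\omega$. This is the pairing of $\omega$ with the root $v^{-1}\alpha_p$. So $v[p]<0$ exactly when $p$ is a descent of $v$, and $v[p]>0$ exactly when $v<pv\in W^J$.

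Take $s,t$ as in Lemma~\ref{twins}, and let $g$ be the minimal element of $W_{st}x$. Either $x=sg$ and $y=tg$, or else $s,t$ are adjacent, $x=stg$ and $y=tsg$. In both cases $g[s],g[t]>0$. If $g=e$ we are done, so write $g=rh$ with $r$ a descent of $g$. Then $r\ne s,t$ and $h[r]>0$. By (C),
\begin{equation}\label{lift}
\text{$ty$ is the only element covered by $y$ that does not have $t$ as a descent.}
\end{equation}

\emph{Case 1: $x=stg$ and $y=tsg$.} Since $r$ is not a descent of $x$, it is adjacent to $s$ or $t$, and to only one of them because $\Gamma$ is a forest. By symmetry, assume it is adjacent to $s$. Then $h[t]=g[t]>0$ and $h[s]=y[r]\ge0$. So $v=sth$ lies in $W^J$ and is covered by $x$, hence by $y$. Since $v[t]=h[s]\ge0$, \eqref{lift} gives $v=sg$. This says that $th=rh$, which is absurd.

\emph{Case 2: $x=sg$ and $y=tg$.} Every descent of $g$ is adjacent to both $s$ and $t$, since it is not a descent of $x$ or $y$. Thus $r$ is the only descent of $g$, and $s,t$ are not adjacent. We first observe:
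\begin{equation}\label{nog}
\text{if $g$ covers $g'\in W^J$ and $g'[s],g'[t]\ge0$, then $g'[s]=g'[t]=0$.}
\end{equation}
Indeed, if $g'[s]>0$, say, then $sg'\in W^J$ is covered by $x$ and hence by $y$. It does not have $t$ as a descent, so $sg'=g$ by \eqref{lift}. But $s$ is not a descent of $g$.

Since $h[s]=x[r]\ge0$ and $h[t]=y[r]\ge0$, \eqref{nog} gives $h[s]=h[t]=0$. So, with $k=1$, there is a reduced factorization $g=r_1\cdots r_kh$ such that:
\begin{itemize}
\item $s,r_1,\dots,r_k$ and $t,r_1,\dots,r_k$ are paths;
\item $h[p]=0$ for $p\in\{s,t,r_1,\dots,r_{k-1}\}$, and $c=h[r_k]>0$;
\item $r_k$ is the only descent of $r_kh$.
\end{itemize}
Choose such a factorization with $k$ maximal. If $h=e$, then $x$ and $y$ are stems.

Otherwise let $q$ be any descent of $h$, and put $h'=qh$. Then $q$ is a neighbor of $r_k$ lying on neither path, and $c'=c+h[q]=(r_kh)[q]\ge0$. We have $h'[r_k]=c'$, and $h'[p]=0$ for the other vertices $p$ of the paths. If $c'>0$, then $g'=r_1\cdots r_kh'$ lies in $W^J$, is covered by $g$, and has $g'[s]=g'[t]=c'$. This contradicts \eqref{nog}. So $h[q]=-c$ for every descent $q$ of $h$.

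If $h$ had only one descent $q$, we could take $r_{k+1}=q$. So it has two, $q$ and $q'$. The set $K=\{s,t,r_1,\dots,r_k,q,q'\}$ spans a graph of type $\tilde D_{k+3}$. The linear form
\[
\mu\mapsto\mu_s+\mu_t+\mu_q+\mu_{q'}+2(\mu_{r_1}+\dots+\mu_{r_k})
\]
is $W_K$-invariant and vanishes at $h\omega$. The minimal element $h_0$ of $W_Kh$ has $h_0[p]\ge0$ for all $p\in K$, so these coordinates all vanish. Then $W_K$ fixes $h_0\omega$, and $h\omega=h_0\omega$. This contradicts $h[r_k]>0$.
\end{proof}

\begin{proof}[Proof of the ``only if'' part of Theorem~\ref{parabolic}]
Let $\phi$ be an isomorphism from $P=[e,w]^J$ to $[e,w']^{J'}$. By Lemmas~\ref{stems} and~\ref{heads}, sending the head of a stem $x$ to the head of $\phi(x)$ defines a bijection $\sigma:S\to S'$, and $S(\phi(x))=\sigma(S(x))$ for all $x\in P$. The generators outside $J$ are the heads of the atoms, so $\sigma(J)=J'$.

We check that $\sigma$ preserves edges. By trimness, two generators outside $J$ are adjacent exactly when they form the support of two elements of length $2$ in $P$. Every edge $\{s,t\}$ meeting $J$ consists of the heads of two stems in $P$, one covering the other. If $s\notin J$, this holds because $ts\le w$. If $s,t\in J$, we may assume that the first $s$ precedes the first $t$ in a reduced word for $w$. Take a stem $y\in P$ with head $t$. Either $s$ is the second letter of $y$, or $sy$ is a stem in $P$. Conversely, the heads of two such stems are adjacent. So $\sigma$ is a graph isomorphism. We use it to identify the two systems, and then $\phi$ fixes every stem.

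Let $F$ be the set of edges $\{s,t\}$ disjoint from $J$ with $\phi(st)=ts$. To see that $F$ is closed, suppose that $\{s,t\}\in F$ is linked to $\{r,s\}$. Then $srts\in P$. If $r\notin J$, the first paragraph of the proof of Proposition~\ref{signs} shows that $\{r,s\}\in F$.

If $r\in J$, then $W^J$ has exactly two elements of length $4$ with support $\{r,s,t\}$. One is $srts$, which covers $rts$ and $sts$ in $W^J$. The other is $rsts$, which also covers $rst$. So $\phi$ fixes $srts$. It therefore fixes $rts$, the only element covered by $srts$ with the same support. Since $rts$ lies above $ts$ but not above $st$, this contradicts $\{s,t\}\in F$.

Thus $F$ is closed. The isomorphism $x\mapsto\phi(x^F)$ from $[e,w^F]^J$ to $[e,w']^J$ fixes all stems and all elements of length $2$. A shortest element moved by it would be a twin of its image, contrary to Lemma~\ref{foresttwins}. So it is the identity, and $w'=w^F$.
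\end{proof}

\section{Applications and further questions}

For a permutation $w$, all the data can be read from one-line notation. Let $c_i$ be the number of $a\le i$ with $w(a)>i$. The usual rank criterion for the Bruhat order \cite[Theorem 2.1.5]{BB} gives the following rules.
\begin{itemize}
\item The vertex $s_i$ survives tightening if and only if $c_i\ge1$.
\item The edge $\{s_i,s_{i+1}\}$ survives if and only if both $w$ and $w^{-1}$ send some number at most $i$ to a number at least $i+2$.
\item The two edges at $s_i$ are linked if and only if $c_i\ge2$.
\end{itemize}
Restricting a reduced word to a component of the surviving graph, and shifting indices to start at $1$, gives a permutation. We call it a \textbf{component} of $w$.

\begin{cor}
Two permutations have isomorphic lower intervals if and only if their multisets of components agree up to repeated use of two moves:
\begin{enumerate}
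\item conjugating a component by the longest element of its symmetric group;
\item replacing a component written as a reduced product $axb$ by $ax^{-1}b$, where $S(x)$ is disjoint from $S(a)\cup S(b)$.
\end{enumerate}
\end{cor}

\begin{proof}
Move (1) is the nontrivial symmetry of a path. Move (2) is the twist along the edges inside $S(x)$, which form a closed set. By Theorem~\ref{main}, it remains to show that every twist of a component is a sequence of moves (2).

Successive twists correspond to symmetric differences of edge sets. Under symmetric difference, the closed sets of a path are generated by the set of all edges, which gives inversion, and by the set of edges on one side of each interior vertex $s_i$ whose edges are unlinked. At such a vertex one neighbor, say $s_{i-1}$, does not occur between two letters $s_i$. By (D), we can then commute the letters $s_j$ with $j\ge i$ together into a single factor $x$. Inverting $x$ is the required twist.
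\end{proof}

\begin{cor}
The lower intervals of $S_n$ fall into $\left(\frac14+O(\frac1n)\right)n!$ isomorphism classes.
\end{cor}

\begin{proof}
The proportion of permutations with $c_i\le1$ is $(1+i(n-i))/\binom ni$. The sum of these proportions over $2\le i\le n-2$ is $O(1/n)$. For $n\ge4$, every remaining permutation $w$ is tight and has all consecutive edges linked. Its class is therefore $\{w,w^{-1},w_0ww_0,w_0w^{-1}w_0\}$. Only $O(n!/n)$ permutations are fixed by one of these three symmetries.
\end{proof}

Theorem~\ref{develin} follows from Theorem~\ref{parabolic}. Let $w$ be the maximal rook placement on $\lambda$, put $g_i=\lambda_i-i$, and test which short permutations fit on the board. For $i\le n$, the vertex $s_i$ survives trimming exactly when $g_i\ge1$, and the edge $\{s_i,s_{i+1}\}$ survives exactly when $g_i\ge2$. Two surviving edges at $s_i$ are always linked. So the components are Develin's blocks, with $J$ attached to the last block if $g_n\ge2$.

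The block containing $J$ has no nontrivial twist avoiding $J$ and no symmetry preserving $J$. Any other block carries a $312$-avoiding permutation $v$, which can be changed only to $w_0v^{-1}w_0$, $v^{-1}$ or $w_0vw_0$. The first of these belongs to the conjugate board. The other two avoid $231$, and a permutation avoiding both $231$ and $312$ is an involution. So they give no further boards.

Theorem~\ref{main} has no hypothesis on the group, but we have proved its parabolic version only for simply laced forests. Further operations are needed in general. For example, the quotients $B_n/A_{n-1}$ and $D_{n+1}/A_n$ are isomorphic \cite{Cou, New}, although their graphs have different numbers of vertices.

\begin{question}
Which operations, besides changes of the Coxeter matrix and twists, are needed to classify the intervals $[e,w]^J$ in arbitrary Coxeter groups?
\end{question}

\end{document}
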